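\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sfr}{\mathfrak{S}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Vreg}{V^{\mathrm{reg}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rG}[1]{\sqrt{\Gamma_{#1}}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
{\LARGE\bf Torsion subgroups of virtually nilpotent and\\[1mm] virtually solvable quotients of braid groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
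\end{center}

\begin{abstract}
Beck and Marin determined which subgroups of a complex reflection group lift to the quotient of its braid group by the commutator subgroup of the pure braid group. We solve this problem for every term of the lower central series and every irreducible reflection group. For the classical braid group, the conjugacy classes of finite subgroups of $B_n/\Gamma_k(P_n)$ are those of the subgroups of $\Sfr_n$ of order prime to $k!$. We list the almost-Bieberbach groups obtained in this way. We also extend the criterion to the derived series, for all but five exceptional groups.
\end{abstract}

\section{Introduction}

Consider an irreducible complex reflection group $W$ acting on a hermitian space $V$, its set $\Ascr$ of reflecting hyperplanes, and a point $x_0$ of their complement $\Vreg$. The braid group $B$ of $W$ consists of the pairs $(w,\gamma)$, where $w\in W$ and $\gamma$ is a homotopy class of paths from $x_0$ to $wx_0$ in $\Vreg$. The kernel of the projection $p:B\to W$ is the pure braid group $P=\pi_1(\Vreg,x_0)$ (see~\cite{bmr}). Each subgroup $\Theta$ of $P$ which is normal in $B$ yields an extension
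$$1\longrightarrow P/\Theta\longrightarrow B/\Theta\longrightarrow W\longrightarrow 1 .$$
We say that a subgroup $G$ of $W$ \emph{lifts} to $B/\Theta$ if this extension splits over $G$. We are mainly interested in the lower central series $\Gamma_1=P$, $\Gamma_{k+1}=[P,\Gamma_k]$.

After work of Gon\c{c}alves, Guaschi and Ocampo~\cite{ggo1} and of Marin~\cite{marin}, the case $\Theta=\Gamma_2$ was settled by Beck and Marin~\cite[Theorem~2]{bm}: $G$ lifts if and only if every element of $G$ which stabilizes a hyperplane $H\in\Ascr$ acts trivially on $H^\perp$. The results we know for deeper terms concern the classical braid group $B_n$. Gon\c{c}alves, Guaschi and Ocampo described the elements of finite order of $B_n/\Gamma_3$ in~\cite{ggo2}. In~\cite{ggo3} they embedded every group $G$ of order prime to $6$ in $B_{|G|}/\Gamma_3$, and pointed out how little was known beyond $\Gamma_3$. Linnell and Schick~\cite{ls} showed that $B_n$ has many torsion-free virtually nilpotent quotients. Graff~\cite{graff} proved that homotopy braid groups are torsion-free. Since the pure homotopy braid group on $\ell$ strands is nilpotent of class $\ell-1$, his theorem implies that $B_n/\Gamma_k$ has no element of prime order $\ell\le k$.

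We prove that, for all $W$ and all $k$, a subgroup lifts to $B/\Gamma_{k+1}$ exactly when it satisfies the condition of Beck and Marin with hyperplanes replaced by flats of codimension at most $k$ (Theorem~\ref{theo-main}). The construction of the liftings is uniform. The converse uses the Shephard--Todd classification, together with an obstruction which comes from the number of reflection factorizations of a Coxeter element. We deduce explicit lists of the subgroups that lift and of the torsion-free quotients (Corollaries~\ref{cor-list} and~\ref{cor-bieberbach}), and a classification of the finite subgroups of all the groups $B_n/\Gamma_k$ (Corollary~\ref{cor-classical}). Finally we replace $\Gamma_{k+1}$ by any iterated commutator subgroup of weight $k+1$, for instance a term of the derived series (Theorem~\ref{theo-derived}). In this last result, and only there, five exceptional groups are left open.

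We now fix our notation. We write $\rG{j}$ for the group of elements of $P$ having a positive power in $\Gamma_j$. The group $P/\rG{j}$ is torsion-free, and $\rG{j}/\rG{j+1}$ is a lattice in $(\Gamma_j/\Gamma_{j+1})\otimes\QQ$. The abelian group $\Gamma_1/\Gamma_2$ is free on the classes $c_H$ of the meridians, for $H\in\Ascr$. The loop $s\mapsto e^{2\ii\pi s}x_0$ defines a central element $\tau$ of $B$. We denote by $\Bbbk$ the field of definition of $W$, and put $\zeta_\ell=e^{2\ii\pi/\ell}$. Our reference for reflection groups is~\cite{lt}.

A \emph{flat} is an intersection of elements of $\Ascr$, and a \emph{root} is a nonzero vector orthogonal to an element of $\Ascr$. For a flat $X$ we put
$$N_X=\{w\in W,\ wX=X\},\qquad C_X=\{w\in W,\ wx=x \text{ for all } x\in X^\perp\}.$$
Let $\Vreg_X$ be the complement of the hyperplanes containing $X$, let $P_X=\pi_1(\Vreg_X,x_0)$, and let $\rho_X:P\to P_X$ be the natural map. We set
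$$K_j=\bigcap_{\codim X\le j}\ker\rho_X,\qquad \Br_X=\bigcap_{Y\supsetneq X}\ker(P_X\to P_Y),$$
where $Y$ runs over flats. The groups $K_j$ are normal in $B$, and $K_0=P$.

Let $U$ be a small ball centred at a generic point of $X$. The inclusion $U\cap\Vreg\subset\Vreg_X$ is a homotopy equivalence. So the choice of a path from $x_0$ to $U\cap \Vreg$ gives a homomorphism $\iota_X:P_X\to P$ with $\rho_X\iota_X=\mathrm{id}$. If $Y$ is a flat and $Z$ is the intersection of the hyperplanes containing both $X$ and $Y$, then $U\cap\Vreg_Y=U\cap\Vreg_Z$, so that $\rho_Y\iota_X$ factors through $P_Z$. In particular
\begin{equation}\label{eq-kill}
\rho_Y\iota_X(\Br_X)=1\quad\text{if } Y\not\subset X.
\end{equation}
Such retractions are a standard tool, see~\cite{ps,dsy}. For the classical braid group, $K_j$ was studied by Stanford~\cite{stanford}. The following lemma gathers what we need about them.

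\begin{lem}\label{lem-flats}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] The maps $\rho_X$ induce an isomorphism $K_{j-1}/K_j\to\prod_{\codim X=j}\Br_X$, whose inverse is induced by the maps $\iota_X$.
\item[(ii)] Let $M$ be $\Gamma_j/\Gamma_{j+1}$, or the image in $\Gamma_j/\Gamma_{j+1}$ of $\Gamma_j\cap\rG{m}$ for some $m$, or $\rG{j}/\rG{j+1}$. There is a decomposition $M=\bigoplus_{1\le\codim X\le j}M_X$ such that $wM_X=M_{wX}$ for $w\in W$, and $C_X$ acts trivially on $M_X$.
\item[(iii)] We have $K_j\subset\Gamma_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The map in (i) is well defined and injective by definition, and (\ref{eq-kill}) gives the rest.

The group $\Gamma_j/\Gamma_{j+1}$ is spanned by the Lie brackets of $j$ elements $c_{H_1},\dots,c_{H_j}$. Call $H_1\cap\dots\cap H_j$ the support of such a bracket, and let $M_X$ be the span of the brackets of support $X$. Then $wM_X=M_{wX}$. The group $C_X$ acts trivially on $M_X$, since it stabilizes each hyperplane containing $X$. The endomorphism $\varphi_Y$ induced by $\iota_Y\rho_Y$ fixes $c_H$ if $Y\subset H$ and kills it otherwise. Hence it is the identity on $M_X$ if $Y\subset X$, and zero otherwise. It follows that $\varphi_X\prod_{Y\supsetneq X}(1-\varphi_Y)$ is the identity on $M_X$ and is zero on the other summands, so the sum is direct. The two other modules are subgroups of $\Gamma_j/\Gamma_{j+1}$ or of $(\Gamma_j/\Gamma_{j+1})\otimes\QQ$. They are stable under $W$ and under all $\varphi_Y$, so they inherit the decomposition.

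If $x\in K_j\cap\Gamma_i$ with $i\le j$, then its class in $\Gamma_i/\Gamma_{i+1}$ is killed by $\varphi_X$ whenever $\codim X\le i$, so it is zero. This gives (iii).
\end{proof}

\section{Finite subgroups of $B/\Gamma_{k+1}$}

\subsection{A criterion for lifting}

The following theorem applies in particular to $\Theta=\Gamma_{k+1}$. For $k=1$ it is the criterion of~\cite{bm}.

\begin{theo}\label{theo-main}
Let $k\ge1$ and let $\Theta$ be a normal subgroup of $B$ with $K_k\subset\Theta\subset\rG{k+1}$. For a subgroup $G$ of $W$, the following are equivalent.
\begin{enumerate}
\item[(i)] The group $G$ lifts to $B/\Theta$.
\item[(ii)] Every element of $G$ has a preimage of finite order in $B/\Theta$.
\item[(iii)] For every flat $X$ of codimension at most $k$, we have $N_X\cap G\subset C_X$.
\end{enumerate}
Moreover, every torsion subgroup of $B/\rG{k+1}$ maps injectively to $W$, and two torsion subgroups with the same image are conjugate under $P$. Thus the conjugacy classes of finite subgroups of $B/\rG{k+1}$ correspond bijectively to the conjugacy classes of subgroups of $W$ satisfying (iii).
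\end{theo}

\begin{proof}
Clearly (i) implies (ii). The proof that (ii) implies (iii) occupies Subsections~\ref{ss-obstruction} and~\ref{ss-end}.

Assume (iii), and put $\wt G=p^{-1}(G)$ and $\wt G_X=p^{-1}(N_X\cap G)$. Let $\codim X\le k$. Since $N_X\cap G$ acts trivially on $V/X$, the path underlying an element of $\wt G_X$ projects to a loop in $\Vreg_X/X$. This space has fundamental group $P_X$. In this way $\rho_X$ extends to a homomorphism $\wt\rho_X:\wt G_X\to P_X$. Its kernel $D_X$ satisfies $bD_Xb^{-1}=D_{p(b)X}$ for $b\in\wt G$. We construct subgroups $\wt G=L_0\supset L_1\supset\dots\supset L_k$ such that
$$p(L_j)=G,\qquad L_j\cap P=K_j,\qquad L_j\cap\wt G_Y\subset D_Y\ \text{ whenever }\codim Y\le j .$$
Then $L_k\Theta/\Theta$ is a lifting of $G$, which proves (i).

Suppose that $L=L_{j-1}$ has been constructed, and let $X$ have codimension $j$. For $Y\supsetneq X$ we have $N_X\cap G\subset C_X\subset N_Y$, hence $L\cap\wt G_X\subset D_Y$. Therefore $\wt\rho_X(L\cap\wt G_X)\subset\Br_X=\rho_X(K_{j-1})$, so that
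\begin{equation}\label{eq-LX}
L\cap\wt G_X=K_{j-1}\,(L\cap D_X).
\end{equation}
Let $X_1,\dots,X_s$ represent the $G$-orbits on the set $\mathscr X$ of flats of codimension $j$. The $L$-set $\Sigma=\bigsqcup_i L/(L\cap D_{X_i})$ maps equivariantly onto $\mathscr X$, and each point above $X$ has stabilizer $L\cap D_X$. By~(\ref{eq-LX}), the group $K_{j-1}$ acts on the fibre above $X$ through a simply transitive action of $\Br_X$. Now $L$ acts on the set of all sections of $\Sigma\to\mathscr X$, and by Lemma~\ref{lem-flats}(i) the group $K_{j-1}/K_j$ acts simply transitively on this set. Let $L_j$ be the stabilizer of one section. Then $L=K_{j-1}L_j$ and $L_j\cap P=K_j$. An element of $L_j\cap\wt G_X$ fixes a point above $X$, so it lies in $D_X$. This completes the construction.

A torsion subgroup of $B/\rG{k+1}$ meets $P/\rG{k+1}$ trivially. So it is a lifting of its image $G$, which then satisfies (iii). For $j\le k$, Lemma~\ref{lem-flats}(ii) shows that $M=\rG{j}/\rG{j+1}$ is a permutation module for $G$. Hence $H^1(G,M)=0$ by Shapiro's lemma, as in~\cite[Lemma~1]{bm}. Two sections over $G$ which agree modulo $\rG{j}$ differ, modulo $\rG{j+1}$, by a cocycle with values in $M$. They therefore agree modulo $\rG{j+1}$ after conjugating one of them by an element of $\rG{j}$. We conclude by induction on $j$.
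\end{proof}

\subsection{An obstruction}\label{ss-obstruction}

Let $\ell$ be an odd prime. We call the pair $(W,\ell)$ \emph{basic} if it appears in the following table, in which $r$ is the rank and $h$ is the largest degree.
$$\begin{array}{c|cccccc}
W&\Sfr_\ell&G(\ell,\ell,2)&G_{24}&G_{29}&G_{32}&G_{34}\\ \hline
\ell&\ell&\ell&7&5&5&7\\
r&\ell-1&2&3&4&4&6\\
h&\ell&\ell&14&20&30&42\\
|Z(W)|&1&1&2&4&6&6\\
\Bbbk&\QQ&\QQ(\zeta_\ell+\zeta_\ell^{-1})&\QQ(\sqrt{-7})&\QQ(\ii)&\QQ(\zeta_3)&\QQ(\zeta_3)
\end{array}$$
These groups are well generated. In each case
$$r=[\Bbbk(\zeta_\ell):\Bbbk]<\ell,\qquad h=\ell\,|Z(W)|,\qquad \ell\nmid|Z(W)| .$$

We use two published results. The first is the formula of Deligne, Tits, Zagier and Bessis, in the form given in~\cite[Theorem~1.1 and Remark~1]{cs}. Let $W$ be irreducible and well generated, and let $c\in W$ have an eigenvector in $\Vreg$ whose eigenvalue has order $h$. Then $c$ has exactly $r!\,h^r/|W|$ factorizations as a product of $r$ reflections.

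The second is the theorem of Lazard and Leibman (\cite{leibman}, \cite[Proposition~6.2]{gt}). For a map $u$ from $\ZZ$ to a nilpotent group, put $\partial_nu(m)=u(m+n)u(m)^{-1}$. Call $u$ \emph{polynomial} if every $\partial_{n_1}\cdots\partial_{n_j}u$ takes its values in the $j$-th term of the lower central series. Then polynomial maps form a group under pointwise multiplication.

The relation between roots of $\tau$ and reflection factorizations which appears below is used, for enumerative purposes, by Douvropoulos~\cite{douv}.

\begin{prop}\label{prop-obstruction}
Let $(W,\ell)$ be basic, let $w\in W$ have order $\ell$, and let $m_0\in\ZZ$. If some $\beta_0\in p^{-1}(w)$ satisfies $\beta_0^\ell\in\tau^{m_0}\rG{r+1}$, then $\zeta_\ell^{m_0}$ is an eigenvalue of $w$.
\end{prop}

\begin{proof}
Since $r=[\Bbbk(\zeta_\ell):\Bbbk]$, the element $w$ acts irreducibly on the $\Bbbk$-form of $V$. It therefore has $r$ distinct eigenvalues $\zeta_\ell^{m_1},\dots,\zeta_\ell^{m_r}$, all different from $1$, and it stabilizes no flat other than $0$ and $V$. The intersection of the hyperplanes containing an eigenvector is a nonzero stable flat, so every eigenvector lies in $\Vreg$. Let $v_i$ be an eigenvector for $\zeta_\ell^{m_i}$. The path $s\mapsto e^{2\ii\pi m_is/\ell}v_i$, transported to $x_0$, gives $\beta_i\in p^{-1}(w)$ with $\beta_i^\ell=\tau^{m_i}$. We assume that $m_0,\dots,m_r$ are distinct modulo $\ell$, and look for a contradiction.

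Put $\nu=1+w+\dots+w^{\ell-1}$. For $j<r$, the modules $M$ of Lemma~\ref{lem-flats}(ii) are induced from the trivial subgroup of $\langle w\rangle$. Thus
\begin{equation}\label{eq-tate}
M^w=\nu M\qquad\text{and}\qquad \ker\nu=(w-1)M .
\end{equation}
For $b\in p^{-1}(w)$ and $y\in\Gamma_j$, the class of $(yb)^\ell b^{-\ell}$ in $\Gamma_j/\Gamma_{j+1}$ is $\nu(y)$. If $b^\ell\tau^{-m}$ lies in $\Gamma_j$, then its class is $w$-invariant, because it commutes with $b$. We apply these remarks for $j=1,\dots,r-1$ to the image of $\Gamma_j\cap\rG{r+1}$. They allow us to multiply $\beta_0$ by an element of $\rG{r+1}$ so that $\beta_0^\ell\tau^{-m_0}\in\Gamma_r\cap\rG{r+1}$.

\emph{Interpolation.} Fix $b_0\in p^{-1}(w)$. We consider families $b(m)=u(m)b_0$, for $m\in\ZZ$, where $u$ is a finite product of maps of the form
\begin{equation}\label{eq-elem}
m\longmapsto y^{\binom mi},\qquad y\in\Gamma_j,\quad 0\le i\le j<r .
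\end{equation}
These maps are polynomial. By the theorem of Lazard and Leibman, so is the map
$$m\longmapsto b(m)^\ell\tau^{-m}=\Big(\prod_{s=0}^{\ell-1}b_0^su(m)b_0^{-s}\Big)\,b_0^\ell\,\tau^{-m}\in P/\Gamma_r .$$
Suppose that it takes its values in $\Gamma_j/\Gamma_r$ for some $j<r$. Modulo $\Gamma_{j+1}$ it is then equal to $\sum_{i=0}^j\binom mi z_i$ with $w$-invariant elements $z_i$. By~(\ref{eq-tate}) we may write $z_i=-\nu(y_i)$. After multiplying $u$ on the left by $\prod_i y_i^{\binom mi}$, the values lie in $\Gamma_{j+1}/\Gamma_r$. Starting from $u=1$, we thus obtain a family with $b(m)^\ell\in\tau^m\Gamma_r$ for all $m$.

If $\beta_i=y\,b(m_i)$ with $y\in\Gamma_j$ and $j<r$, then comparing $\ell$-th powers gives $\nu(y)=0$. By~(\ref{eq-tate}), a conjugate of $\beta_i$ under $\Gamma_j$ lies in $\Gamma_{j+1}b(m_i)$. After replacing each $\beta_i$ by a conjugate, we therefore have
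\begin{equation}\label{eq-close}
\beta_i\in\Gamma_r\,b(m_i)\quad\text{and}\quad \beta_i^\ell\in\tau^{m_i}\rG{r+1}\qquad(0\le i\le r).
\end{equation}

\emph{A trace.} Let $\alpha_H$ be a linear form with kernel $H$, and let $a_H\in\ZZ W$ be the sum of the reflections with hyperplane $H$. The element $a=\sum_Ha_H$ is central. The form $\frac{t}{2\ii\pi}\sum_Ha_H\frac{d\alpha_H}{\alpha_H}$ is integrable and $W$-equivariant~\cite[Section~4]{bmr}. Its monodromy is a homomorphism $R:B\to\CC W[[t]]^\times$ such that
$$R(b)\equiv p(b)\bmod t,\qquad R(\tau)=e^{ta},$$
and which sends a meridian of $H$ to $1+ta_H$ modulo $t^2$. Taking commutators, we get
\begin{equation}\label{eq-int}
R(y)\equiv1+t^ja_y\bmod t^{j+1}\quad\text{with } a_y\in\ZZ W,\qquad\text{for } y\in\Gamma_j .
\end{equation}
From now on we work modulo $t^{r+1}$. Then $R$ is trivial on $\rG{r+1}$, since the group of series with constant term $1$ is torsion-free.

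Let $\varepsilon$ generate $Z(W)$, and let $T(b)$ be the coefficient of $t^r\varepsilon$ in $R(b)$. As $\varepsilon$ is central, this coefficient does not change when $R(b)$ is conjugated by an invertible series. By~(\ref{eq-close}), the series $x=R(\beta_i)e^{-tm_ia/\ell}$ satisfies $x^\ell=1$ and $x\equiv w\bmod t$. So $x$ is conjugate to $w$, by the invertible series $\sum_{s=0}^{\ell-1}x^sw^{-s}$. Hence $T(\beta_i)$ is the coefficient of $\varepsilon w^{-1}$ in $(m_ia/\ell)^r/r!$. The element $\varepsilon w^{-1}$ has an eigenvector in $\Vreg$ with eigenvalue of order $h$, so the factorization formula gives
\begin{equation}\label{eq-T}
T(\beta_i)=C\,m_i^r,\qquad\text{where } C=\frac{(h/\ell)^r}{|W|}\notin\ZZ_{(\ell)} .
\end{equation}

\emph{Conclusion.} Call a family $\sum_{n\le r}t^nf_n(m)$ \emph{tame} if each $f_n$ is a polynomial in $m$ over $\CC W$, of degree at most $n$, whose coefficient of $m^n$ lies in $\ZZ_{(\ell)}W$. Products of tame families are tame, and the constant family $R(b_0)$ is tame. The image under $R$ of the map~(\ref{eq-elem}) is
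$$\sum_{s\ge0}\binom{\binom mi}{s}(R(y)-1)^s .$$
The term of index $s\geq1$ is divisible by $t^{js}$ and has degree at most $js$ in $m$. It contributes to the coefficient of $t^nm^n$ only when $n=js$ and $i=j$. By~(\ref{eq-int}) its contribution is then $a_y^s/(j!^s\,s!)$, which lies in $\ZZ_{(\ell)}W$ because $j,s\le r<\ell$.

Thus $R(b(m))$ is tame. So $f(m)=T(b(m))$ is a polynomial of degree at most $r$ whose coefficient $C'$ of $m^r$ lies in $\ZZ_{(\ell)}$. By~(\ref{eq-close}) and~(\ref{eq-int}), the numbers $T(\beta_i)-f(m_i)$ are integers. Lagrange interpolation and~(\ref{eq-T}) now give
$$C-C'=\sum_{i=0}^r\frac{T(\beta_i)-f(m_i)}{\prod_{i'\ne i}(m_i-m_{i'})}\in\ZZ_{(\ell)} ,$$
which contradicts $C\notin\ZZ_{(\ell)}$.
\end{proof}

We return to an arbitrary irreducible group $W$.

\begin{cor}\label{cor-obstruction}
Let $g\in W$ stabilize a flat $Y$ of codimension $r\ge1$. Suppose that its restriction $g'$ to $Y^\perp$ has no nonzero fixed vector, and that one of the following holds:
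\begin{enumerate}
\item[(a)] $r=1$;
\item[(b)] $r=2$ and $g'$ has prime order $\ell$;
\item[(c)] $g'$ has order $\ell$ and is the restriction of an element of a reflection subgroup $W'\subset W$ with fixed space $Y$, where $(W',\ell)$ is basic.
\end{enumerate}
Then $g$ has no preimage of finite order in $B/\rG{r+1}$.
\end{cor}

\begin{proof}
Suppose that it has one. Let $\Ascr'\subset\Ascr$ be a $g$-stable set of hyperplanes containing $Y$, and let $P'$ be the fundamental group of their complement in $Y^\perp$. Projecting paths orthogonally to $Y^\perp$, we obtain a preimage $\beta$ of $g'$, in the corresponding extension of $\langle g'\rangle$ by $P'$, which has a positive power in $\Gamma_{r+1}(P')$.

In case (a), take $\Ascr'=\{Y\}$. The extension is then $\pi_1(\CC^\times/\langle g'\rangle)\simeq\ZZ$, and $\beta\neq1$, which is absurd. In case (c), take the hyperplanes of $W'$. Proposition~\ref{prop-obstruction} with $m_0=0$ says that $1$ is an eigenvalue of $g'$, which is false.

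In case (b), choose $H\in\Ascr$ containing $Y$. If $gH=H$, we apply (a) to $H$. Otherwise $g'=\mathrm{diag}(\zeta_\ell^{n_1},\zeta_\ell^{n_2})$ in some basis, with $0,n_1,n_2$ distinct modulo $\ell$. In particular $\ell$ is odd. After rescaling the basis, the orbit $\Ascr'$ of $H$ has equation $z_1^\ell=z_2^\ell$, so it is the arrangement of $G(\ell,\ell,2)$. Choose $m$ with $2m\equiv-n_1-n_2$ modulo $\ell$. Then $w=\zeta_\ell^mg'$ is an element of order $\ell$ of $G(\ell,\ell,2)$. Multiplying the path $\beta$ pointwise by $s\mapsto e^{2\ii\pi ms/\ell}$ gives a preimage of $w$ whose $\ell$-th power is $\tau^m\beta^\ell$. By Proposition~\ref{prop-obstruction}, $\zeta_\ell^m$ is an eigenvalue of $w$. So $1$ is an eigenvalue of $g'$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo-main}}\label{ss-end}

Assume (ii), and let $g\in N_X\cap G$ with $\codim X\le k$. To prove that $g\in C_X$, we may assume that $g\ne1$ has order a power of a prime $\ell$. No power of $g$ is in one of the situations (a), (b), (c) of Corollary~\ref{cor-obstruction} with $r\le k$. For $k=1$, case (a) gives the result, so we assume $k\ge2$.

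Let $u$ be a power of $g$ of order $\ell$. By Steinberg's theorem, some $H\in\Ascr$ contains the fixed space of $u$. Put $Y=\bigcap_iu^iH$. The space $Y^\perp$ is spanned by the orbit of one root and contains no nonzero fixed vector of $u$, so $\codim Y\le\ell-1$. By (a) and (b) we have $\codim Y\ge3$. Hence $\ell\ge5$ and $\dim V\ge3$.

\medskip\noindent\emph{The infinite series.} Let $W=G(de,e,n)$ act on $\CC^n$, with basis $e_1,\dots,e_n$. We include $\Sfr_n=G(1,1,n)$, since a trivial summand in $V$ changes nothing. For each cycle $\sigma$ of the permutation underlying $g$, let $\lambda_\sigma$ be the product of the corresponding nonzero entries of $g$. Then $g^{|\sigma|}$ acts by $\lambda_\sigma$ on the coordinates belonging to $\sigma$. We claim that all $\lambda_\sigma$ are equal to $1$.

If $|\sigma|>1$, this follows from (a) applied to a hyperplane $z_i=z_j$ with $i,j$ in $\sigma$. If $|\sigma|=1$ and $d>1$, it follows from (a) applied to a hyperplane $z_i=0$. If $d=1$, the product of all $\lambda_\sigma$ is $1$. If they are not all trivial, their largest order is therefore attained at two fixed indices $i,j$, and $e>1$. A power of $g$ then falls under (b) for the flat $z_i=z_j=0$. This proves the claim.

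After rescaling the $e_i$ by $de$-th roots of unity, which does not change the description of $W$, the element $g$ is thus a permutation matrix. Applying (c) to the group $\Sfr_\ell$ which permutes the support of an $\ell$-cycle of $u$, we get $\ell-1>k$. It remains to observe the following.
\begin{quote}
$(*)$ If a permutation matrix $g$ of $\ell$-power order lies in $N_X\setminus C_X$, then $\codim X\ge\ell-1$.
\end{quote}
Indeed $X^\perp$ is spanned by roots. So it contains a root $\alpha=e_i$ or $\alpha=e_i-\xi e_j$ such that $g$ moves $i$. If $j$ is absent, or is outside the cycle of $i$, then the orbit of $\alpha$ projects onto a spanning set of the coordinate space of this cycle, which has dimension at least $\ell$. Otherwise $j=\gamma(i)$ for a power $\gamma$ of $g$. The indices $i,\gamma(i),\dots,\gamma^{\ell-1}(i)$ are distinct, so $\alpha,\gamma\alpha,\dots,\gamma^{\ell-2}\alpha$ are linearly independent.

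\medskip\noindent\emph{The exceptional groups.} The table below lists all exceptional groups of rank at least $3$ together with the primes $\ell\ge5$ dividing their order. It gives $r=[\Bbbk(\zeta_\ell):\Bbbk]$ and a reflection subgroup of index prime to $\ell$ (see~\cite{lt,taylor}).
$$\begin{array}{l|c|c|l}
W&\ell&r&\text{subgroup}\\ \hline
G_{23},\ G_{27}&5&2&G(5,5,2)\\
G_{30}&5&2&G(5,5,2)\times G(5,5,2)\\
G_{24}&7&3&G_{24}\\
G_{29},\ G_{31}&5&4&G_{29}\\
G_{32}&5&4&G_{32}\\
G_{33},\ G_{34},\ G_{35},\ G_{36}&5&4&\Sfr_5\\
G_{37}&5&4&\Sfr_5\times\Sfr_5\\
G_{34}&7&6&G_{34}\\
G_{36},\ G_{37}&7&6&\Sfr_7
\end{array}$$
Each irreducible factor $W'$ of the subgroup has rank $r$, the pair $(W',\ell)$ is basic, and $\ell^2\nmid|W'|$. By Sylow's theorem we may assume that $g$ lies in the subgroup. Its component in some factor $W'$ then has order $\ell$, and has no nonzero fixed vector in the reflection representation of $W'$. So (c) gives $r>k$. On the other hand $V/X$ is defined over $\Bbbk$, and a nontrivial representation of an $\ell$-group over $\Bbbk$ has dimension at least $[\Bbbk(\zeta_\ell):\Bbbk]=r$. Since $\codim X\le k<r$, we get $g\in C_X$. \qed

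\subsection{Examples and applications}

The preceding proof makes the criterion explicit. For $k=1$, the elements of $G(de,e,n)$ that lift and the torsion-free quotients are discussed in~\cite{bm}.

\begin{cor}[Subgroups that lift]\label{cor-list}
Let $k\ge2$ and let $G$ be a subgroup of $W$.
\begin{enumerate}
\item[(i)] If $W=G(de,e,n)$, then $G$ lifts to $B/\Gamma_{k+1}$ if and only if $|G|$ is prime to $(k+1)!$ and $G$ is conjugate, by a diagonal matrix of $G(de,1,n)$, to a group of permutation matrices. For $W=\Sfr_n$ this also holds when $k=1$.
\item[(ii)] If $W$ is exceptional, then $G$ lifts to $B/\Gamma_{k+1}$ if and only if $[\Bbbk(\zeta_\ell):\Bbbk]>k$ for every prime $\ell$ dividing $|G|$.
\end{enumerate}
\end{cor}

\begin{proof}
These conditions imply condition (iii) of Theorem~\ref{theo-main}, by $(*)$ and by the final argument of Subsection~\ref{ss-end} respectively. Conversely, suppose that $G$ lifts. The conditions on the primes were obtained in that subsection, for an arbitrary nontrivial element of prime power order of $G$. In case (i) we also saw that such an element fixes $e_i$ as soon as it stabilizes $\CC e_i$. The same then holds for every element of $G$. Choose one $e_i$ for each $G$-orbit of indices. The $G$-orbits of these vectors form the required basis. Finally, for $k=1$, an involution falls under Corollary~\ref{cor-obstruction}(a).
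\end{proof}

Recall that a finitely generated virtually nilpotent group is \emph{almost-crystallographic} if it has no nontrivial finite normal subgroup, and \emph{almost-Bieberbach} if it is torsion-free~\cite{dekimpe}.

\begin{cor}[Almost-Bieberbach groups]\label{cor-bieberbach}
The group $B/\rG{k+1}$ is almost-crystallographic. For $k\ge2$, it is almost-Bieberbach exactly in the following cases:
\begin{itemize}
\item $W=G(de,e,n)$ and there is no prime $\ell$ with $k+1<\ell\le n$;
\item $W=G_{24}$ and $k\ge3$;
\item $W=G_{29},G_{31},G_{32},G_{33},G_{35}$ and $k\ge4$;
\item $W=G_{34},G_{36},G_{37}$ and $k\ge6$;
\item $W$ is any other exceptional group.
\end{itemize}
\end{cor}

\begin{proof}
A finite normal subgroup meets $P/\rG{k+1}$ trivially, so it centralizes it. Its image in $W$ therefore stabilizes every hyperplane. By Theorem~\ref{theo-main} this image fixes every root, so it is trivial. The list follows from Corollary~\ref{cor-list} and the table of Subsection~\ref{ss-end}.
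\end{proof}

For the classical braid group we have $\rG{k}=\Gamma_k$, by a theorem of Falk and Randell~\cite{fr}. Theorem~\ref{theo-main} and Corollary~\ref{cor-list} then give the following.

\begin{cor}[The classical braid group]\label{cor-classical}
Let $n,k\ge2$. The projection to $\Sfr_n$ induces a bijection from the conjugacy classes of finite subgroups of $B_n/\Gamma_k(P_n)$ to the conjugacy classes of subgroups of $\Sfr_n$ of order prime to $k!$. In particular $B_n/\Gamma_k(P_n)$ is torsion-free if and only if $k$ is at least the largest prime not exceeding $n$.
\end{cor}

\begin{rem}
The introduction of~\cite{ggo3} (arXiv version) asks whether the least $n$ such that a group embeds in $B_n/\Gamma_3(P_n)$ can exceed the least $n$ such that it embeds in $\Sfr_n$. By Corollary~\ref{cor-classical} it cannot, and the same is true for every $\Gamma_k$.
\end{rem}

\subsection{The derived series}

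We define the \emph{iterated commutator subgroups} $\omega(P)$ and their weights recursively. The group $P$ has weight $1$, and $[\omega'(P),\omega''(P)]$ has weight the sum of the weights of $\omega'$ and $\omega''$. For example $\Gamma_m$ has weight $m$, and the $j$-th derived subgroup $P^{(j)}$ has weight $2^j$. If $\omega$ has weight $m$, then $\omega(P)\subset\Gamma_m$.

For $W=\Sfr_n$, the group $K_k$ consists of the pure braids all of whose subbraids on at most $k+1$ strands are trivial. The next proposition strengthens the inclusion $K_k\subset\Gamma_{k+1}$, which in this case also follows from~\cite[Corollary~2.2]{stanford}.

\begin{prop}\label{prop-brunnian}
Let $W=\Sfr_n$. If $\omega$ has weight $k+1$, then $K_k\subset\omega(P_n)$. In particular, Brunnian braids on $n$ strands lie in $P_n^{(j)}$ whenever $2^j<n$.
\end{prop}

\begin{proof}
Write $[n]=\{1,\dots,n\}$. Let $\sigma_i$ and $A_{ij}$ be the usual generators of $B_n$ and $P_n$, and let $F_i\subset P_n$ be the kernel of the deletion of the strand $i$. A subset $S\subset[n]$ with $|S|\ge2$ defines the flat on which the coordinates indexed by $S$ agree. We write $P_S$, $\rho_S$, $\iota_S$, $\Br_S$ accordingly, so that $\Br_S$ is the group of Brunnian pure braids on the strands $S$. When $S$ is an interval, we take for $\iota_S$ the standard inclusion.

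Let $E_S$ be the normal closure of $\iota_S(\Br_S)$ in $P_n$. It does not depend on the choice of $\iota_S$. Conjugation by $B_n$ permutes the $E_S$ and the $F_i$ through $\Sfr_n$, which is what we mean by symmetry. For $S\subset U$, the map $\iota_U$ sends the subgroup $E_S$ of $P_U$ into the subgroup $E_S$ of $P_n$. If the partition defining a flat $X$ has several nontrivial blocks, then $P_X$ is the product of the corresponding groups $P_S$, and $\Br_X=1$. Lemma~\ref{lem-flats}(i) therefore gives
\begin{equation}\label{eq-KS}
K_{s-2}/K_{s-1}\simeq\prod_{|S|=s}\Br_S,\qquad K_{s-2}=\prod_{|S|\ge s}E_S .
\end{equation}

\emph{Step 1. For $2\le s<n$, the group $K_{s-1}$ is the normal closure $L$ in $B_n$ of the commutators $[u,A_{i,s+1}]$, with $u\in\Br_{[s]}$ and $i\le s$.} These commutators lie in $\Br_{[s+1]}$. Hence $L\subset K_{s-1}$, and the assertion implies $K_{s-1}=\prod_{|S|=s+1}E_S$. By induction we may thus assume that $K_{s-2}=\prod_{|S|=s}E_S$, this being clear for $s=2$.

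The group $\Br_{[s]}$ is normalized by the $A_{ij}$ with $i<j\le s$, and it commutes with those with $s<i<j$. Modulo $L$ it also commutes with those with $i\le s<j$, because $A_{ij}$ is the conjugate of $A_{i,s+1}$ by $\sigma_{j-1}\cdots\sigma_{s+1}$, which centralizes $P_{[s]}$. So its image in $P_n/L$ is normal. By symmetry, $E_S\subset\iota_S(\Br_S)L$ whenever $|S|=s$. An element of $K_{s-1}$ is therefore congruent modulo $L$ to a product $\prod_{|S|=s}\iota_S(u_S)$ with $u_S\in\Br_S$. Applying $\rho_S$ gives $u_S=1$, which proves the assertion. For $s=n-1\geq2$ we obtain
\begin{equation}\label{eq-J1}
\Br_{[n]}\subset\prod_{i\ne l}\,[E_{[n]\setminus\{l\}},E_{\{i,l\}}].
\end{equation}

\emph{Step 2. If $S\subset U$ and $|S|\ge2$, then $E_U\subset E_S$.} It suffices to show that $\Br_{[n]}\subset E_{[n-1]}$ for all $n\ge3$, which we do by induction. For $n=3$, the group $F_2$ is free on $A_{12},A_{23}$, and $\Br_{[3]}\subset F_1\cap F_2$ lies in the normal closure of $A_{12}$.

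Let $n\ge4$. The factors of~(\ref{eq-J1}) with $l=n$ lie in $E_{[n-1]}$. By symmetry it is enough to treat those with $l=n-1$. By induction they lie in $[E_{[n-2]},F_{n-1}]$. The group $F_{n-1}$ is generated by $A_{n-1,n}$ and the $A_{i,n-1}$ with $i\le n-2$. The first commutes with $\Br_{[n-2]}$, and the commutators of the others with $\Br_{[n-2]}$ lie in $\Br_{[n-1]}$. Modulo $E_{[n-1]}$, the normal subgroup $F_{n-1}$ is thus centralized by $\Br_{[n-2]}$, hence by $E_{[n-2]}$.

\emph{Step 3. For $|S|\ge2$ we have $E_S=\bigcap_{i\in S}F_i$.} The inclusion $\subset$ is clear. Let $x$ belong to the right-hand side and to $K_{s-2}$. For $|U|=s$, the element $\rho_U(x)\in\Br_U$ is trivial unless $S\subset U$. By~(\ref{eq-KS}) and Step~2, we can move $x$ into $K_{s-1}$ by multiplying it by an element of $E_S$. We conclude by induction, since $K_{n-1}=1$. In particular $[E_T,F_l]\subset E_{T\cup\{l\}}$ for $|T|\geq2$.

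\emph{Step 4.} For $1\le b\le n-2$, let $J_b$ be the product of the groups $[E_S,E_T]$ with $S\cup T=[n]$, $|S\cap T|=1$ and $|T|=b+1$. \emph{We claim that $\Br_{[n]}\subset J_b$.} For $b=1$ this is~(\ref{eq-J1}), so it suffices to prove that $J_b\subset J_{b+1}$ for $b\le n-3$.

Consider a factor $[E_S,E_T]$ of $J_b$. By symmetry we may assume that $S\setminus T=[s]$, where $s=n-b-1\ge2$. By Step~2 it is enough to show that $E_{[s]}$ and $E_T$ commute modulo $J_{b+1}$. Let $Q=F_1\cdots F_s=\ker\rho_T$. Since $P_n=QP_T$ and $P_T$ centralizes $P_{[s]}$, the group $E_{[s]}$ is generated by the elements $yuy^{-1}$ with $y\in Q$ and $u\in\Br_{[s]}$. For $v\in\Br_T$ we have, with $[v,y]=vyv^{-1}y^{-1}$,
$$v\,(yuy^{-1})\,v^{-1}=[v,y]\,(yuy^{-1})\,[v,y]^{-1}.$$
By Step~3, $[v,y]$ lies in $\prod_{l\le s}E_{T\cup\{l\}}$, which centralizes $E_{[s]}$ modulo $J_{b+1}$. So $\Br_T$, and hence $E_T$, centralizes the normal subgroup $E_{[s]}$ modulo $J_{b+1}$.

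\emph{Step 5.} We show by induction on $\omega$ that $E_U\subset\omega(P_n)$ whenever $|U|$ exceeds the weight of $\omega$. By~(\ref{eq-KS}), this proves the proposition. Using $\iota_U$, we may assume that $U=[n]$. The case of weight $1$ is trivial. Let $\omega=[\omega',\omega'']$, with weights $a$ and $b$ such that $a+b<n$. In each factor $[E_S,E_T]$ of $J_b$ we have $|S|=n-b>a$ and $|T|>b$. Hence $\Br_{[n]}\subset J_b\subset[\omega'(P_n),\omega''(P_n)]$.
\end{proof}

\begin{theo}\label{theo-derived}
Let $\omega$ have weight $k+1\ge2$, and suppose that $W$ is none of $G_{29}$, $G_{31}$, $G_{32}$, $G_{34}$, $G_{37}$. A subgroup $G$ of $W$ lifts to $B/\omega(P)$ if and only if $N_X\cap G\subset C_X$ for every flat $X$ of codimension at most $k$. In particular, for $j\geq1$, a subgroup of $\Sfr_n$ lifts to $B_n/P_n^{(j)}$ if and only if every prime dividing its order is greater than $2^j$.
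\end{theo}

\begin{proof}
The condition is necessary because $\omega(P)\subset\Gamma_{k+1}$. It is sufficient when $k\le2$, since then $\omega(P)=\Gamma_{k+1}$. It is also sufficient when $W=\Sfr_n$, by Proposition~\ref{prop-brunnian} and Theorem~\ref{theo-main}.

Let $k\ge3$ and let $G\ne1$ satisfy the condition. By Corollary~\ref{cor-list}, $|G|$ is prime to $(k+1)!$. We claim that $G$ lies in a parabolic subgroup of type $\Sfr_m$. For the infinite series this follows from Corollary~\ref{cor-list}(i). Among the exceptional groups allowed here, Corollary~\ref{cor-list}(ii) leaves only $G_{33}$, $G_{35}$ and $G_{36}$. There $|G|$ is $5$, or divides $35$ in the case of $G_{36}$. A group of order $35$ is cyclic, and $\mathrm{GL}_7(\QQ)$ has no element of order $35$. So $|G|$ is prime, and Sylow's theorem places $G$ in a parabolic subgroup $\Sfr_5$ or $\Sfr_7$.

Let $X$ be the fixed space of this parabolic subgroup. The ball used to define $\iota_X$ is stable under it. So $\iota_X$ extends to a homomorphism $B_m\to B$ lying over the inclusion $\Sfr_m\subset W$, which maps $\omega(P_m)$ into $\omega(P)$. Since $G$ lifts to $B_m/\omega(P_m)$, it lifts to $B/\omega(P)$.
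\end{proof}

\begin{rem}
For the five excluded groups the condition is still necessary, and Theorem~\ref{theo-main} shows that it is sufficient when $\omega(P)=\Gamma_{k+1}$. We do not know whether it is sufficient for the other $\omega$. By Corollary~\ref{cor-list}, this question concerns only $\omega(P)=P^{(2)}$ for $G_{29}$, $G_{31}$ and $G_{32}$, and only the weights $4$, $5$ and $6$ for $G_{34}$ and $G_{37}$.
\end{rem}

\subsection{The infinite braid group}

Let $B_\infty$ and $P_\infty$ be the unions of the groups $B_n$ and $P_n$. The case $k=2$ of the following statement is in~\cite{bm}.

\begin{cor}
Let $k\ge2$. A finite group embeds in $B_\infty/\Gamma_k(P_\infty)$ if and only if its order is prime to $k!$. Two finite subgroups with the same image in $\Sfr_\infty$ are conjugate under $P_\infty$.
\end{cor}

\begin{proof}
Since $P_n$ is a retract of $P_{n+1}$, we have $B_n\cap\Gamma_k(P_{n+1})=\Gamma_k(P_n)$. Thus $B_\infty/\Gamma_k(P_\infty)$ is the increasing union of the groups $B_n/\Gamma_k(P_n)$, and any two finite subgroups lie in one of them. The result follows from Theorem~\ref{theo-main}, Corollary~\ref{cor-classical} and Cayley's theorem.
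\end{proof}

\end{document}
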